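\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\renewcommand{\S}{\mathbf S}
\newcommand{\D}{\mathbf D}
\newcommand{\thet}{\vartheta}
\newcommand{\tb}{\bar\vartheta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\iO}{\int_\Omega}

\begin{document}

\title[Global stability with dissipative heating]{Global stability and Schwarzschild's criterion for the generalized Navier--Stokes--Fourier system with dissipative heating}
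\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes--Fourier equations, dissipative heating, Rayleigh--B\'enard problem, Schwarzschild criterion, global stability}
\subjclass[2020]{35Q30, 35B35, 76E06, 76E30}

\begin{abstract}
We study an incompressible, possibly non-Newtonian, heat conducting fluid driven by buoyancy, with viscous and adiabatic heating and a prescribed wall temperature. We prove that Schwarzschild's criterion governs its global dynamics. If the entropy of the rest state does not decrease with height, then the rest state is stable and attracts every weak solution. No smallness of the data or of the temperature difference is needed, and the viscosity and the conductivity may be arbitrarily small. If the criterion fails, the rest state is unstable for small conductivity. We also prove global exponential stability up to an explicit Rayleigh number, which tends to the classical critical value in the Oberbeck--Boussinesq limit. Finally, we construct global weak solutions for every growth exponent $p>6/5$ and show that they enter a bounded absorbing set for all values of the parameters.
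\end{abstract}

\maketitle

\section{Introduction}

The first question about a fluid heated from below is whether it can stay at rest. There are two classical answers. Rayleigh's criterion applies to small temperature differences, where the Oberbeck--Boussinesq system is valid. In that system it is a global result: below the critical Rayleigh number, perturbations of any size decay~\cite{Jo}. Schwarzschild's criterion~\cite{Sch} applies to deep layers and large temperature differences. It says that there is no convection if the temperature decreases upwards more slowly than along an adiabat. Jeffreys~\cite{Je} combined the two at the level of the linearized equations.

Schwarzschild's argument displaces a parcel of an ideal fluid by a small amount, and it gives no information about large perturbations of a real fluid. Friction then turns motion into heat, the heat creates new buoyancy, and the walls supply an unlimited amount of energy. Such a loop might sustain convection even when the rest state is linearly stable. We prove that it cannot, in the model with dissipative heating derived in~\cite{KRT} and analysed for large data by Abbatiello, Bul\'i\v cek and Lear~\cite{ABL}. The latter paper treats insulated walls, and it names the stability problem with a prescribed wall temperature as the goal of the theory.

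\subsection{The system and its rest states}
We consider the system of \cite{ABL} with a potential force,
\begin{subequations}\label{sys}
\begin{align}
\diver\vv&=0,\\
\partial_t\vv+\diver(\vv\otimes\vv)-\diver\S+\nabla\pi&=\thet\nabla G,\label{mom}\\
\partial_t\thet+\diver(\thet\vv)-\diver(\kappa(\thet)\nabla\thet)&=\S:\D\vv-\thet\,\vv\cdot\nabla G,\label{heat}
\end{align}
\end{subequations}
in $(0,\infty)\times\Omega$. The unknowns are the velocity $\vv$, the pressure $\pi$ and the absolute temperature $\thet$, and $\D\vv$ is the symmetric part of $\nabla\vv$. The set $\Omega$ is a bounded Lipschitz domain in $\R^3$ or a horizontally periodic layer $\mathbb T^2\times(0,1)$. The gravitational potential $G$ is harmonic in a neighbourhood of $\overline\Omega$, and
\[
\nabla G\ne0\ \text{ on }\overline\Omega,\qquad \min_{\overline\Omega}G=0,\qquad \max_{\overline\Omega}G=\gamma .
\]
For parallel plates $G=\gamma x_3$, and $\gamma$ is the dissipation number $\mathrm{Di}$. Another example is a spherical shell with $G=c_1-c_2/|x|$.

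Put $K(\thet):=\int_0^\thet\kappa$. In a steady state with $\vv=0$ the field $\thet\nabla G$ is a gradient, so $\thet$ is locally a function of $G$. Since $K(\thet)$ and $G$ are harmonic, this forces $K(\thet)$ to be affine in $G$. The rest states are therefore $(0,\tb)$ with
\begin{equation}\label{rest}
\tb=\tau(G),\qquad K(\tau(y))=K(\thet^b)-by,\qquad \tau(0)=\thet^b>0,\quad\tau(\gamma)=\thet^t>0 .
\end{equation}
The bottom and top temperatures $\thet^b$, $\thet^t$ are arbitrary and determine $b\in\R$. Note that $\tau'=-b/\kappa(\tau)$.

The quantity conserved in the absence of friction and conduction is the entropy $\log\thet+G$. Schwarzschild's condition requires the entropy of the rest state to be nondecreasing in $G$, that is, $\tau+\tau'\ge0$ on $[0,\gamma]$. For nondecreasing $\kappa$ this is equivalent to
\begin{equation}\label{S}
\delta:=\frac{b}{\kappa(\thet^t)}-\thet^t\le0 .
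\end{equation}
For constant $\kappa$ it reads $\thet^b-\thet^t\le\gamma\,\thet^t$.

\subsection{Stress tensor and heat conductivity}
As in \cite{ABL}, we let $\S=\S^*(\thet,\D\vv)$, where $\S^*:(0,\infty)\times\R^{3\times3}_{\rm sym}\to\R^{3\times3}_{\rm sym}$ is continuous and, for some $p>6/5$ and $\underline\nu,\overline\nu>0$,
\begin{equation}\label{stress}
\begin{gathered}
(\S^*(\thet,\D_1)-\S^*(\thet,\D_2)):(\D_1-\D_2)\ge0,\qquad \S^*(\thet,0)=0,\\
\S^*(\thet,\D):\D\ge\underline\nu|\D|^p-\overline\nu,\qquad|\S^*(\thet,\D)|\le\overline\nu(1+|\D|)^{p-1}.
\end{gathered}
\end{equation}
The conductivity $\kappa\in\mathcal C^1(0,\infty)$ is positive, and
\begin{equation}\label{kappa}
\ell(\thet):=\frac{\thet\kappa'(\thet)}{\kappa(\thet)}\quad\text{is nonnegative and nonincreasing.}
\end{equation}
This covers a constant conductivity, all powers $\thet^\alpha$ with $\alpha\ge0$, and Sutherland's law $\thet^{3/2}/(\thet+\thet_S)$. On each interval $[m,\infty)$ with $m>0$, condition \eqref{kappa} gives
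\begin{equation}\label{kgrowth}
\kappa(m)\le\kappa(\thet)\le C\thet^{\ell(m)},\qquad \thet\kappa(\thet)\le C\thet\kappa(\thet/2)\le CK(\thet).
\end{equation}
Assumptions \eqref{stress} and \eqref{kappa} are in force throughout the paper.

\subsection{Boundary and initial conditions}
We prescribe
\begin{equation}\label{bc}
\vv=0,\quad\thet=\tb\quad\text{on }\partial\Omega,\qquad\vv(0)=\vv_0,\quad\thet(0)=\thet_0\quad\text{in }\Omega .
\end{equation}
In the layer this is the usual Rayleigh--B\'enard problem between rigid plates kept at the temperatures $\thet^b$ and $\thet^t$.

\section{Definition of solution and main theorems}

\subsection{Function spaces and notation}
The spaces $L^2_{0,\diver}$ and $W^{1,p}_{0,\diver}$ are the closures of the smooth, compactly supported, solenoidal fields in $L^2$ and in $W^{1,p}$. Since $p>6/5$, the Korn and Sobolev inequalities give $\|\vv\|_2\le C\|\D\vv\|_p$ on $W^{1,p}_{0,\diver}$. The data satisfy
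\begin{equation}\label{data}
\vv_0\in L^2_{0,\diver},\qquad\thet_0\in L^1(\Omega),\qquad\thet_0\ge m\ \text{ for some constant }m>0 .
\end{equation}
We measure the distance from the rest state by
\[
\cE:=\iO|\vv|^2+\frac{|\thet-\tb|^2}{1+|\thet-\tb|}.
\]
It is small, or bounded, exactly when $\|\vv\|_2+\|\thet-\tb\|_1$ is. We also set
\[
\Theta_*:=\min_{\overline\Omega}e^G\tb,\qquad\kappa_*:=\kappa(e^{-\gamma}\Theta_*).
\]
The critical Rayleigh number $\Ra_c$ of the Oberbeck--Boussinesq theory is the largest constant for which
\begin{equation}\label{Rac}
\iO\phi\,\vv\cdot\nabla G\le\gamma\,\Ra_c^{-1/2}\|\nabla\vv\|_2\|\nabla\phi\|_2\qquad\text{for all }\vv\in W^{1,2}_{0,\diver},\ \phi\in W^{1,2}_0(\Omega).
\end{equation}
It depends only on $\Omega$ and $G/\gamma$. For the layer, its minimum over all periods is the familiar value $\Ra_c\approx1708$.

\subsection{Weak solutions and main theorems}
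The kinetic energy equality is not known for small $p$, so \eqref{heat} has to be relaxed to an inequality and supplemented by energy inequalities. As the heat flux through the wall is not controlled, the latter must contain a weight.

We call $\mu\in\mathcal C^1((0,\infty)\times\overline\Omega)$ an \emph{admissible weight} if
\[
\mu\ge0,\qquad\partial_\thet\mu\le0,\qquad\mu(\tb(x),x)=1\ \text{ for }x\in\partial\Omega,
\]
and if, for some $a>0$, the function $\mu+|\nabla_x\mu|+\thet^{1+a}|\partial_\thet\mu|$ is bounded on $[m,\infty)\times\overline\Omega$ for every $m>0$. We associate with $\mu$ the quantities
\[
H_\mu(\thet,x):=\int_{\tb(x)}^\thet(1-\mu(s,x))\,{\rm d}s,\qquad
\mathbf R_\mu:=\thet\mu\nabla G+\nabla_xH_\mu,\qquad
\cL_\mu:=\iO\frac{|\vv|^2}2+H_\mu(\thet,x).
\]
Here $\nabla_x$ is taken at fixed $\thet$, whereas $\nabla\mu$ denotes the full gradient of $\mu(\thet(t,x),x)$. Testing \eqref{mom} by $\vv$ and \eqref{heat} by $1-\mu$, we see that a smooth solution satisfies
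\begin{equation}\label{free}
\ddt\cL_\mu+\iO\mu\,\S:\D\vv-\iO\nabla K(\thet)\cdot\nabla\mu\le\iO\mathbf R_\mu\cdot\vv
\end{equation}
with the equality sign. In general, an inequality $\ddt\cL\le h$ will mean that $-\int_0^\infty\psi'\cL\le\psi(0)\cL(0)+\int_0^\infty\psi h$ for all nonnegative $\psi\in\mathcal C^1_0([0,\infty))$, where $\cL(0)$ is computed from the data. Then $\cL$ agrees almost everywhere with a function of locally bounded variation with no upward jumps, and the usual comparison arguments apply.

\begin{definition}[Weak solution]\label{def}
A pair $(\vv,\thet)$ is a weak solution to \eqref{sys}, \eqref{bc} if, for all $T>0$ and $a>0$,
\begin{gather*}
\vv\in\mathcal C_{\rm weak}([0,T];L^2_{0,\diver})\cap L^p(0,T;W^{1,p}_{0,\diver}),\qquad\thet\in L^\infty(0,T;L^1(\Omega))\cap L^1(0,T;L^2(\Omega)),\\
K(\thet)-K(\tb)\in L^1(0,T;W_0^{1,1}(\Omega)),\qquad\kappa(\thet)\thet^{-1-a}|\nabla\thet|^2\in L^1((0,T)\times\Omega),
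\end{gather*}
and if the following conditions hold with $\S=\S^*(\thet,\D\vv)$.
\begin{enumerate}
\item[(i)] Equation \eqref{mom} holds against smooth, compactly supported, solenoidal test functions, and $\vv(0)=\vv_0$.
\item[(ii)] For all nonnegative $\varphi\in\mathcal C_0^\infty([0,\infty)\times\Omega)$,
\[
\int_0^\infty\!\!\iO-\thet\,\partial_t\varphi+(\nabla K(\thet)-\thet\vv)\cdot\nabla\varphi\ge\int_0^\infty\!\!\iO(\S:\D\vv-\thet\,\vv\cdot\nabla G)\varphi+\iO\thet_0\varphi(0).
\]
\item[(iii)] The minimum principle
\begin{equation}\label{min}
\thet\ge\underline\thet:=e^{-G}\min\{\Theta_*,m_0e^{\omega t}\}
\end{equation}
holds, where $m_0:=\min\{\Theta_*,\operatorname{ess\,inf}e^G\thet_0\}$ and $\omega:=\kappa(e^{-\gamma}m_0)\min|\nabla G|^2$.
\item[(iv)] Inequality \eqref{free} holds for every admissible weight.
\end{enumerate}
\end{definition}

Classical solutions are weak solutions; for (iii) see Section~\ref{galerkin}. Conversely, a smooth weak solution is classical. Indeed, the residual $d$ of \eqref{heat} is nonnegative by (ii), while (iv) with $\mu=1-\varphi(x)$, $\varphi\in\mathcal C_0^\infty(\Omega;[0,1])$, gives $\iO\varphi d\le0$. The weight $\mu=1$ yields the kinetic energy inequality, and $\mu=\tb/\thet$ yields the ballistic energy inequality of Chaudhuri and Feireisl~\cite{CF}. The use of a general weight follows the corrected energy inequality of \cite{ABK26}. Unlike there, we keep the dissipative terms and allow weights that do not decay as $\thet\to\infty$.

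We call the rest state \emph{stable} if for all $m,\eta>0$ there is $\eta'>0$ such that every weak solution with $\thet_0\ge m$ and $\cE(0)\le\eta'$ satisfies $\cE(t)\le\eta$ for all $t>0$. Here and below, statements about $\cE(t)$ hold outside a set of times of measure zero.

\begin{theorem}[Existence and absorbing set]\label{T1}
For all data satisfying \eqref{data} there is a weak solution. There is a constant $M$, independent of the data, such that every weak solution satisfies $\cE(t)\le M$ after a time that depends on the data only through $m$ and an upper bound for $\cE(0)$.
\end{theorem}

The next theorem is the main result. Its hypothesis on $\S^*$ says only that every deformation dissipates energy.

\begin{theorem}[Schwarzschild's criterion is global]\label{T2}
Assume \eqref{S}, and let
\begin{equation}\label{nondeg}
\inf\{\S^*(\thet,\D):\D\ ;\ \thet>0,\ |\D|\ge r\}>0\qquad\text{for every }r>0 .
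\end{equation}
Then the rest state is stable, and every weak solution satisfies
\[
\|\vv(t)\|_2+\|\thet(t)-\tb\|_1\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{theorem}[A global Rayleigh criterion]\label{T3}
Let $\S^*(\thet,\D):\D\ge2\nu|\D|^2$ for some $\nu>0$, and assume that
\begin{equation}\label{Ra}
\Ra:=\frac{\gamma^2\delta}{\nu\kappa_*}\le e^{-4\gamma}\Ra_c .
\end{equation}
Then every weak solution satisfies $\cE(t)\le C_me^{-\sigma t}\cE(0)$. Here $\sigma>0$ is independent of the data, and $C_m$ depends on them only through $m$.
\end{theorem}

Under \eqref{S}, condition \eqref{Ra} holds for every $\nu$. Both criteria are sharp in the following sense. Multiplying $\kappa$ by a constant changes neither $\tb$ nor $\delta$.

\begin{theorem}[Sharpness]\label{T4}
Let $\partial\Omega$ and $\kappa$ be smooth, and let $\S=2\nu\D\vv$ with a constant $\nu>0$.
\begin{enumerate}
\item[(a)] If \eqref{S} fails, then the rest state is not stable for the conductivity $\varkappa\kappa(\cdot)$, for all sufficiently small $\varkappa>0$.
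\item[(b)] Let $\kappa$ be constant. Fix $\Omega$, $G/\gamma$, $\mathrm{Pr}:=\nu/\kappa$ and $\Ra>\Ra_c$. Then the rest state is not stable if $(\thet^b-\thet^t)/\delta$ is sufficiently small.
\end{enumerate}
\end{theorem}

Thus \emph{the rest state is stable and globally attracting for all sizes of the transport coefficients if and only if Schwarzschild's condition holds}. The ratio in (b) is at least $\gamma$, and it tends to zero in the Oberbeck--Boussinesq limit. In that limit, Theorems~\ref{T3} and~\ref{T4}(b) identify the threshold of global stability with the one of Rayleigh and Jeffreys.

Let us compare these results with earlier work. For system \eqref{sys}, small perturbations and bifurcation from the rest state were studied by Kagei, R\r u\v zi\v cka and Th\"ater~\cite{KRT}; see \cite{DMP} for a weakly nonlinear analysis. Without buoyancy, global stability with a nonuniform wall temperature was proved for smooth solutions in \cite{DPR} and for weak solutions in \cite{ABK24,ABK26}. In that case heat cannot be converted into motion, and the velocity decays on its own. The authors of \cite{ABK26} point out that their method does not handle the buoyancy term and that the stability of \eqref{sys} is open. For compressible fluids, Feireisl, Lu and Sun~\cite{FLS} proved global stability when the wall temperature is nearly constant and the potential force is small. We know of no earlier global stability theorem for \eqref{sys}.

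Our Lyapunov functional is a version of the available potential energy of Lorenz~\cite{Lo}, in the local form of Holliday and McIntyre~\cite{HM} and Andrews~\cite{An}. Its conservation in an ideal fluid is classical, and its budget in a diffusive Boussinesq fluid is studied in \cite{WLRD}. The new point is Lemma~\ref{key}: viscous heating and conduction together can only decrease the functional, although heat flows through the walls. A shift of the temperature by a constant then extends the argument beyond Schwarzschild's threshold.

Two questions remain open. We do not know whether Theorem~\ref{T2} holds for conductivities that violate \eqref{kappa}, such as the general bounded ones of \cite{ABL}. Nor do we locate the exact threshold for a fixed fluid when $\delta>0$ and $\gamma$ is not small.

The functional is constructed in Section~\ref{s:lyap}. Section~\ref{s:long} contains the absorbing set and the proofs of Theorems~\ref{T2} and~\ref{T3}. Theorem~\ref{T4} is proved in Section~\ref{s:inst}, and the weak solutions are constructed in Appendix~\ref{app}.

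\section{The Lyapunov functional}\label{s:lyap}

By \eqref{min}, a weak solution satisfies $\thet\ge e^{-\gamma}\min\{m,\Theta_*\}$ at all times. Moreover, there is a time $t_0=t_0(m)$ such that
\begin{equation}\label{t0}
e^G\thet\ge\Theta_*\qquad\text{for }t\ge t_0 .
\end{equation}
Constants $C$ are independent of the data. Constants $C_m$ may depend on the lower bound for $\thet$, and hence on $m$. By \eqref{t0}, they can be chosen independent of $m$ in estimates at times $t\ge t_0$.

\subsection{Choice of the weight}
Extend $\tau$ by \eqref{rest} to the largest interval $J$ on which it is positive. If $b\ge0$, then $J\supset(-\infty,\gamma]$, and $\tau$ grows at most linearly at $-\infty$. If $b<0$, then $J=(y_-,\infty)$ and $\tau(y_-)=0$. For $c\ge0$ put
\[
F(y):=e^y(\tau(y)+c),\qquad N(y):=e^{-y}F'(y)=\tau(y)+c-\frac b{\kappa(\tau(y))}.
\]
We choose $c$ and a level $Z_+\in J\cap(\gamma,\gamma+1]$ as follows.
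\begin{itemize}
\item If $b<0$, we take $c=0$ and any $Z_+$.
\item If $b\ge0$, then $N$ is nonincreasing and $N(\gamma)=c-\delta$. We take any $c>\max\{\delta,0\}$, and then $Z_+$ so close to $\gamma$ that $N(Z_+)>0$.
\end{itemize}
In both cases $N>0$ on $J\cap(-\infty,Z_+]$, and $F$ maps this interval increasingly onto $(0,F(Z_+)]$. Define
\begin{equation}\label{weight}
\begin{gathered}
\thet_+:=e^{-G}F(Z_+)-c,\qquad\thet^\flat:=\min\{\thet,\thet_+\},\qquad W:=(K(\thet)-K(\thet_+))_+,\\
Z:=F^{-1}\big(e^G(\thet^\flat+c)\big),\qquad\zeta:=Z-G,\qquad\mu:=e^{-\zeta}.
\end{gathered}
\end{equation}
Note that $\thet_+>\tb$ on $\overline\Omega$, that $\zeta=0$ when $\thet=\tb$, and that
\begin{equation}\label{mulow}
\mu\ge e^{-Z_+}.
\end{equation}
For $c=0$ and $\thet\le\thet_+$, the number $Z$ is the level at which the rest state has the same entropy as the given parcel. Thus $\zeta$ measures the displacement of the parcel. In Sections~\ref{s:lyap} and~\ref{s:long} we write $H=H_\mu$ and $\cL=\cL_\mu$ for this weight.

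\subsection{The main inequality}

\begin{lemma}\label{key}
Every weak solution satisfies
\begin{equation}\label{main}
\ddt\cL+\iO\mu\,\S:\D\vv+\cD\le c\iO(1-\mu)\,\vv\cdot\nabla G,
\end{equation}
where
\[
\cD:=\iO\kappa(\thet^\flat)N(Z)|\nabla\zeta|^2+\iO\mu|\nabla G|^2W\ge0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weight can be used in \eqref{free}.} We have $\mu=e^G\phi(\Theta)$, where
\[
\Theta:=e^G(\thet+c),\qquad\phi(s):=\exp\big(-F^{-1}(\min\{s,F(Z_+)\})\big).
\]
The function $\phi$ is positive, nonincreasing and constant for large $s$. It is of class $\mathcal C^1$ except for a corner at $F(Z_+)$. Replace $\phi$ in a shrinking neighbourhood of the corner by nonincreasing $\mathcal C^1$ functions with uniformly bounded derivatives. The resulting weights are admissible. Since $\nabla\Theta=0$ almost everywhere on $\{\Theta=F(Z_+)\}$, dominated convergence gives \eqref{free} for $\mu$.

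\emph{Step 2: the buoyancy.} The form of $\mu$ implies $\nabla_x\mu=\partial_\thet\big((\thet+c)\mu\big)\nabla G$. As $\mu(\tb,x)=1$, we obtain
\[
\nabla_xH=\big(\tb+c-(\thet+c)\mu\big)\nabla G,\qquad\mathbf R_\mu=\big(\tb+c(1-\mu)\big)\nabla G .
\]
The field $\tb\nabla G=\tau(G)\nabla G$ is a gradient. Hence the right-hand sides of \eqref{free} and \eqref{main} coincide. It remains to prove that $-\iO\nabla K(\thet)\cdot\nabla\mu\ge\cD$ for almost every $t$. We split $K(\thet)=K(\thet^\flat)+W$.

\emph{Step 3: the hot part.} The function $W$ belongs to $W_0^{1,1}(\Omega)$, and $\mu=e^{G-Z_+}$ on $\{W>0\}$. Since $\Delta e^G=e^G|\nabla G|^2$,
\begin{equation}\label{hot}
-\iO\nabla W\cdot\nabla\mu=-\iO\nabla W\cdot\nabla e^{G-Z_+}=\iO\mu|\nabla G|^2W .
\end{equation}

\emph{Step 4: the remaining part.} The function $\zeta$ is bounded and belongs to $W_0^{1,2}(\Omega)$. Differentiating $\thet^\flat+c=e^\zeta(\tau(Z)+c)$ and using $\nabla Z=\nabla\zeta+\nabla G$, we find
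\[
\nabla\thet^\flat=e^\zeta\big(N(Z)\nabla\zeta+\tau'(Z)\nabla G\big).
\]
Since $\nabla\mu=-e^{-\zeta}\nabla\zeta$ and $\tau'=-b/\kappa(\tau)$, it follows that
\begin{equation}\label{cold}
-\nabla K(\thet^\flat)\cdot\nabla\mu=\kappa(\thet^\flat)N(Z)|\nabla\zeta|^2-b\,q(G,\zeta)\,\nabla G\cdot\nabla\zeta ,
\end{equation}
where
\[
q(y,\xi):=\frac{\kappa(s)}{\kappa(\tau(y+\xi))},\qquad s=s(y,\xi):=e^\xi\big(\tau(y+\xi)+c\big)-c .
\]
As $\xi$ runs from $0$ to $\zeta$, the value $s(G,\xi)=e^{-G}F(G+\xi)-c$ runs monotonically from $\tb$ to $\thet^\flat$. In particular it stays positive. So $P(y,\xi):=\int_0^\xi q(y,\xi')\,{\rm d}\xi'$ is of class $\mathcal C^1$ near the range of $(G,\zeta)$, and $P(G,\zeta)\in W_0^{1,2}(\Omega)$. Because $G$ is harmonic, $\iO\nabla G\cdot\nabla[P(G,\zeta)]=0$. This means that
\begin{equation}\label{null}
-b\iO q(G,\zeta)\,\nabla G\cdot\nabla\zeta=\iO b\,\partial_yP(G,\zeta)\,|\nabla G|^2 .
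\end{equation}
For constant $\kappa$ the right-hand side vanishes. In general, put
\[
\ell_c(s):=(s+c)\frac{\kappa'(s)}{\kappa(s)}=\Big(1+\frac cs\Big)\ell(s),
\]
which is nonincreasing by \eqref{kappa}. Writing $\tau=\tau(y+\xi)$, we have $\partial_ys=(s+c)\tau'/(\tau+c)$, and therefore
\[
b\,\partial_yq=\frac{b^2q}{\kappa(\tau)(\tau+c)}\big(\ell_c(\tau)-\ell_c(s)\big).
\]
The difference $s-\tau=(e^\xi-1)(\tau+c)$ has the sign of $\xi$. Hence $\xi\,b\,\partial_yq\ge0$, and so $b\,\partial_yP\ge0$. The lemma follows from \eqref{hot}, \eqref{cold} and \eqref{null}.
\end{proof}

\subsection{Coercivity}

\begin{lemma}\label{coer}
For fixed $c$ and $Z_+$, every weak solution satisfies
\[
C_m^{-1}\cE\le\cL\le C_m\cE,\qquad(1-\mu)^2\le C_m\min\{1,H\},\qquad\iO H\le C_m\cD,\qquad\iO K(\thet)\le C(1+\cD).
\]
\end{lemma}

\begin{proof}
Between the lower bound for $\thet$ and $\thet_+$, the derivatives of $\zeta$ and of $1-\mu$ with respect to $\thet$ lie between two positive constants. Both functions vanish at $\tb$. For $\thet\ge\thet_+$ we have $1-\mu=1-e^{G-Z_+}$, which lies in $[1-e^{\gamma-Z_+},1]$. Thus $H$ is comparable to $|\thet-\tb|^2/(1+|\thet-\tb|)$, and the first two assertions follow. We also obtain
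\[
H\le C_m\zeta^2+(\thet-\thet_+)_+\le C_m(\zeta^2+W),\qquad K(\thet)\le C+W .
\]
Now $\kappa(\thet^\flat)N(Z)\ge C_m^{-1}$ and $\mu|\nabla G|^2\ge C^{-1}$. The Poincar\'e inequality for $\zeta$ completes the proof.
\end{proof}

\section{Long-time behaviour}\label{s:long}

\subsection{The absorbing set}\label{absorb}
Fix $c$ and $Z_+$ as in Section~\ref{s:lyap}. The right-hand side of \eqref{main} is at most $C_m\|\vv\|_2\le C_m\|\D\vv\|_p$. By \eqref{stress}, \eqref{mulow} and the Young inequality,
\begin{equation}\label{apriori}
\ddt\cL+C^{-1}\|\D\vv\|_p^p+\cD\le C_m .
\end{equation}
With $\alpha:=\min\{1,p/2\}$, Lemma~\ref{coer} gives $\cL^\alpha\le C_m(1+\|\D\vv\|_p^p+\cD)$. Hence
\begin{equation}\label{ode}
\ddt\cL+C_m^{-1}\cL^\alpha\le C_m .
\end{equation}
First, this shows that $\cL(t)\le\max\{\cL(0),C_m\}$ for all $t$. Second, for $t\ge t_0$ the constants in \eqref{ode} are independent of the data. From then on $\cL$ decreases at a fixed rate as long as it exceeds a fixed level, and it cannot cross that level upwards. This proves the second assertion of Theorem~\ref{T1}.

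\subsection{Proof of Theorem~\ref{T2}}
We first show that the total dissipation is finite:
\begin{equation}\label{total}
\int_0^\infty\!\!\iO\S:\D\vv\le C_m\big(\|\vv_0\|_2^2+\|\thet_0-\tb\|_1\big).
\end{equation}
If $b<0$, then $c=0$, and \eqref{total} follows at once from \eqref{main} and \eqref{mulow}. If $b\ge0$, then by \eqref{S} every $c\in(0,1]$ is allowed. For these $c$ we have $F(y)\le e^y(\tau(y)+1)$, which tends to zero as $y\to-\infty$, while $F(Z)\ge\thet^\flat\ge C_m^{-1}$. So $Z$ is bounded from below, and $\mu\le C_m$, uniformly in $c$ and $Z_+$. Since $\cL\ge0$, inequality \eqref{main} gives
\[
e^{-\gamma-1}\int_0^t\!\!\iO\S:\D\vv\le\frac12\|\vv_0\|_2^2+C_m\|\thet_0-\tb\|_1+c\,C_m\int_0^t\|\vv\|_1 .
\]
Letting $c\to0$ and then $t\to\infty$, we obtain \eqref{total}.

Now fix $c$ and $Z_+$. By \eqref{stress} and \eqref{nondeg}, for each $r>0$ there is $C(r)$ such that $|\D|^p\le r+C(r)\,\S^*(\thet,\D):\D$. Consequently, with another constant,
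\begin{equation}\label{small}
\|\vv\|_2\le r+C(r)\iO\S:\D\vv .
\end{equation}
By Section~\ref{absorb}, $\|\vv(t)\|_2$ is bounded in terms of $m$ and of an upper bound for $\cE(0)$. We allow the constants $\sigma>0$, $C'$ and $C'(r)$ below to depend on these two numbers. Lemmas~\ref{key} and~\ref{coer} and inequality \eqref{small} yield, for every $r>0$,
\[
\ddt\cL+\sigma\cL\le C'\big(\|\vv\|_2+\|\vv\|_2^2\big)\le r+C'(r)\iO\S:\D\vv .
\]
Therefore
\[
\cL(t)\le e^{-\sigma t}\cL(0)+\frac r\sigma+C'(r)\int_0^te^{-\sigma(t-s)}\iO\S:\D\vv\,{\rm d}x\,{\rm d}s .
\]
By \eqref{total}, the last term tends to zero as $t\to\infty$. It also tends to zero uniformly in $t$ as $\cE(0)\to0$. Since $r$ is arbitrary, both the convergence and the stability follow. \qed

\subsection{Proof of Theorem~\ref{T3}}
The hypothesis on $\S^*$ forces $p\ge2$. Together with \eqref{mulow} and the identity $2\|\D\vv\|_2^2=\|\nabla\vv\|_2^2$, it gives
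\[
A:=\iO\mu\,\S:\D\vv\ge e^{-Z_+}\nu\|\nabla\vv\|_2^2 .
\]
By Lemma~\ref{coer}, $\cL\le C_m(A+\cD)$, and the right-hand side of \eqref{main} is at most $C_m\cL$. The second fact gives $\cL(t)\le C_m\cL(0)$ for $t\le t_0$. So it suffices to find $\varrho<1$, independent of the data, such that
\begin{equation}\label{goal}
c\iO(1-\mu)\,\vv\cdot\nabla G\le\varrho\,(A+\cD)\qquad\text{for }t\ge t_0 .
\end{equation}
This is trivial if $b<0$, because then $c=0$. For $b\ge0$ we choose
\[
\delta_*:=e^{-4\gamma}\Ra_c\,\frac{\nu\kappa_*}{\gamma^2}\ge\delta,\qquad c:=(1+e^\gamma)\delta_* .
\]

We claim that $\mu\le e^\gamma$ for $t\ge t_0$. For $y\le\gamma$ we have $(e^y\tau(y))'\ge-\delta_*e^y$. Integrating from $y\in[-\gamma,0]$ to a point of $[0,\gamma]$ at which $e^y\tau(y)=\Theta_*$, we get
\[
e^y\tau(y)\le\Theta_*+\delta_*(e^\gamma-e^{-\gamma})=\Theta_*+c(1-e^{-\gamma}).
\]
Take $y=G-\gamma$. Using $e^G\ge1$, \eqref{t0} and $\thet^\flat\ge\min\{\thet,\tb\}$, we find
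\[
F(G-\gamma)\le\Theta_*+c(1-e^{-\gamma})+ce^{G-\gamma}\le\Theta_*+ce^G\le e^G(\thet^\flat+c)=F(Z).
\]
Hence $\zeta\ge-\gamma$, which is the claim.

For $t\ge t_0$ we thus have $|\nabla\mu|\le e^\gamma|\nabla\zeta|$ and $\kappa(\thet^\flat)\ge\kappa_*$. It follows that
\[
\cD\ge e^{-2\gamma}\kappa_*N(Z_+)\|\nabla\mu\|_2^2 .
\]
By \eqref{Rac} with $\phi=1-\mu$, the left-hand side of \eqref{goal} is at most $2\varrho\sqrt{A\cD}\le\varrho(A+\cD)$, where
\[
\varrho^2=\frac{c^2\gamma^2e^{2\gamma+Z_+}}{4\,\Ra_c\,\nu\kappa_*N(Z_+)} .
\]
As $Z_+\downarrow\gamma$, we have $N(Z_+)\to c-\delta\ge e^\gamma\delta_*$. Therefore
\[
\lim_{Z_+\downarrow\gamma}\varrho^2\le\frac{(1+e^\gamma)^2e^{2\gamma}}4\,\frac{\gamma^2\delta_*}{\Ra_c\,\nu\kappa_*}=\Big(\frac{1+e^{-\gamma}}2\Big)^2<1 .
\]
So \eqref{goal} holds if $Z_+$ is close enough to $\gamma$. \qed

\section{Instability beyond the thresholds}\label{s:inst}

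\subsection{The linearized problem}
Let $\mathcal A$ be the Stokes operator in $L^2_{0,\diver}$. Put $\mathcal B\vv:=\vv\cdot\nabla G$, so that $\mathcal B^*\theta$ is the Helmholtz projection of $\theta\nabla G$. Let $\mathcal J\theta:=-\Delta(\kappa(\tb)\theta)$ with the Dirichlet condition. This operator is positive and self-adjoint in $L^2(\Omega,\kappa(\tb)\,{\rm d}x)$. For the conductivity $\varkappa\kappa$ and $\theta:=\thet-\tb$, the linearization of \eqref{sys} is
\begin{equation}\label{lin}
\partial_t\vv+\nu\mathcal A\vv=\mathcal B^*\theta,\qquad\partial_t\theta+\varkappa\mathcal J\theta=w\,\mathcal B\vv,\qquad w:=-(\tau+\tau')(G).
\end{equation}
A number $\lambda$ with $\operatorname{Re}\lambda>0$ is an eigenvalue of \eqref{lin} whenever $1$ is an eigenvalue of the compact operator
\[
\cT_\varkappa(\lambda):=(\lambda+\nu\mathcal A)^{-1}\mathcal B^*(\lambda+\varkappa\mathcal J)^{-1}w\,\mathcal B .
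\]
The problem is not self-adjoint and $w$ may change sign. We therefore argue by perturbation, using a standard operator form of Hurwitz's theorem.

\begin{lemma}\label{hurwitz}
Let $\cT^j$ and $\cT$ be holomorphic families of compact operators on $\{\operatorname{Re}\lambda>0\}$, with $\cT^j\to\cT$ in norm, locally uniformly. Assume that $\|\cT(\lambda)\|\to0$ as $\lambda\to+\infty$ and that $1$ is an eigenvalue of some $\cT(\lambda_0)$. Then, for all large $j$, the number $1$ is an eigenvalue of some $\cT^j(\lambda_j)$.
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem, $I-\cT$ is invertible on a small circle around $\lambda_0$. For large $j$ the operators $(I-\cT^j)^{-1}$ are then uniformly bounded on this circle. Suppose that for infinitely many $j$ they exist in the whole disc. By the maximum principle they are uniformly bounded at $\lambda_0$. Then $I-\cT(\lambda_0)$ is invertible, a contradiction.
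\end{proof}

In case (a), let $\varkappa\to0$. By the spectral theorem, $(\lambda+\varkappa\mathcal J)^{-1}-\lambda^{-1}$ and its adjoint tend to zero strongly, locally uniformly in $\lambda$. Since $(\lambda+\nu\mathcal A)^{-1}$ is compact, $\cT_\varkappa$ converges in norm, locally uniformly, to
\[
\cT(\lambda):=\lambda^{-1}(\lambda+\nu\mathcal A)^{-1}\mathcal B^*w\,\mathcal B .
\]
As $\delta>0$, the function $w$ is positive on an open subset of $\Omega$. There is a solenoidal field supported in that set with $\vv\cdot\nabla G\not\equiv0$. Hence, for real $\lambda>0$, the number
\[
\sup_{0\ne\vv\in W^{1,2}_{0,\diver}}\frac{\iO w\,(\vv\cdot\nabla G)^2}{\lambda^2\|\vv\|_2^2+\lambda\nu\|\nabla\vv\|_2^2}
\]
is positive, and so it is an eigenvalue of $\cT(\lambda)$. It is continuous in $\lambda$, tends to $\infty$ as $\lambda\to0$, and tends to $0$ as $\lambda\to\infty$. Thus it equals $1$ at some $\lambda_0$, and Lemma~\ref{hurwitz} applies.

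In case (b) we have $\varkappa=1$ and $w=\delta-(\thet^b-\thet^t)(1-G/\gamma)$. With $\mathcal B_1:=\mathcal B/\gamma$,
\[
\cT_1(\kappa\lambda)=\Ra\,(\lambda/\mathrm{Pr}+\mathcal A)^{-1}\mathcal B_1^*(\lambda-\Delta)^{-1}\frac w\delta\,\mathcal B_1 .
\]
As $(\thet^b-\thet^t)/\delta\to0$, the factor $w/\delta$ tends to $1$ uniformly. For real $\lambda\ge0$ the limit operator has the eigenvalue
\[
\Ra\,\big\|(\lambda-\Delta)^{-1/2}\mathcal B_1(\lambda/\mathrm{Pr}+\mathcal A)^{-1/2}\big\|^2 .
\]
By \eqref{Rac} it equals $\Ra/\Ra_c>1$ at $\lambda=0$, and it tends to $0$ as $\lambda\to\infty$. So Lemma~\ref{hurwitz} applies again. In both cases \eqref{lin} has an eigenvalue with positive real part.

\subsection{Proof of Theorem~\ref{T4}}
We use the principle of linearized instability in the form of \cite[Theorem 9.1.3]{Lu}. Let $L$ be sectorial in a Banach space $X$, with domain $X_1$. Assume that the part of its spectrum in $\{\operatorname{Re}\lambda>0\}$ is nonempty and has positive distance from the imaginary axis. Let $\mathcal Q$ be a smooth map from a neighbourhood of $0$ in $X_1$ to $X$, with $\mathcal Q(0)=0$ and $\mathcal Q'(0)=0$. Then the equation $U'=LU+\mathcal Q(U)$ has a nonzero solution $U\in\mathcal C((-\infty,0];X_1)\cap\mathcal C^1((-\infty,0];X)$ with $U(t)\to0$ in $X_1$ as $t\to-\infty$.

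We take $U=(\vv,\theta)$, $X=L^2_{0,\diver}\times L^2(\Omega)$ and $X_1=X\cap W^{2,2}\cap W_0^{1,2}$. The operator $L$ given by \eqref{lin} is a bounded perturbation of a negative self-adjoint operator with compact resolvent. It is therefore sectorial, and it has finitely many eigenvalues in the right half-plane. The map $\mathcal Q$ is built from the terms
\[
\vv\cdot\nabla\vv,\quad\vv\cdot\nabla\theta,\quad\theta\,\vv\cdot\nabla G,\quad|\D\vv|^2,\quad\Delta\big(K(\tb+\theta)-K(\tb)-\kappa(\tb)\theta\big).
\]
It is smooth near $0$, because $W^{2,2}$ is an algebra embedded in $L^\infty\cap W^{1,4}$.

We obtain a strong solution that leaves the rest state at $t=-\infty$. Fix $t_1$ with $U(t_1)\ne0$ and such that $\thet\ge\tb/2$ for $t\le t_1$. On each interval $[s,t_1]$ this solution satisfies \eqref{free} with equality. It also satisfies \eqref{min}, by the argument of Section~\ref{galerkin}. Continuing it from $t_1$ by Theorem~\ref{T1}, we get a weak solution with initial time $s$. As $s\to-\infty$, its initial distance from the rest state tends to zero, while its distance near the time $t_1$ stays fixed and positive. Hence the rest state is not stable. \qed

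\appendix
\section{Existence of weak solutions}\label{app}

We follow the scheme of \cite{ABL}, in which the convective term is truncated. We do not truncate the buoyancy, so that the approximations satisfy \eqref{free} exactly. It is enough to work on a fixed interval $(0,T)$, since a diagonal argument then gives a global solution. Put $Q:=(0,T)\times\Omega$. In this appendix the constants may depend on $T$ and on the data.

\subsection{Galerkin approximations}\label{galerkin}
Let $V$ be the closure in $W^{3,2}$ of the smooth, compactly supported, solenoidal fields. Let $X_n$ be spanned by the first $n$ elements of a basis that is orthogonal both in $V$ and in $L^2$; see \cite[Appendix A.4]{MNRR}. Let $g_k:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,k]$ and to $0$ on $[2k,\infty)$. We look for $\vv:[0,T]\to X_n$ such that
\begin{equation}\label{gal}
\iO\partial_t\vv\cdot\ww+\big(\S^*(\thet,\D\vv)-g_k(|\vv|^2)\vv\otimes\vv\big):\nabla\ww=\iO\thet\nabla G\cdot\ww\qquad\text{for all }\ww\in X_n,
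\end{equation}
and for a bounded positive weak solution $\thet$ of \eqref{heat} with $\thet-\tb\in L^2(0,T;W_0^{1,2}(\Omega))$. The initial values are the $L^2$-projection of $\vv_0$ and $\min\{\thet_0,n\}$, where $n\ge\Theta_*$.

A local solution is given by Schauder's theorem. Take $\tilde\vv$ in a ball of $\mathcal C([0,t_1];X_n)$, and $\tilde\thet\in L^2$ with values between two positive constants. Solve the linear equation obtained from \eqref{heat} by inserting $\tilde\vv$ for $\vv$, and $\tilde\thet$ for $\thet$ in $\kappa$ and $\S^*$. Its source is bounded and nonnegative. The maximum principle gives $\underline c\,e^{-Ct}\le\thet\le(\overline c+Ct)e^{Ct}$, where $\underline c$ and $\overline c$ bound the initial and boundary values, and $C$ depends only on $n$ and $\sup\|\tilde\vv\|_2$. Then compute $\vv$ by integrating \eqref{gal} in time, with $(\tilde\vv,\thet)$ in all terms except $\partial_t\vv$. For small $t_1$ this defines a continuous compact self-map. The same bounds show that the solution can be continued as long as $\|\vv\|_2$ stays bounded.

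Next we check \eqref{min}. The function $\underline\thet$ satisfies $\vv\cdot\nabla\underline\thet+\underline\thet\,\vv\cdot\nabla G=0$ and
\[
\Delta K(\underline\thet)=(1+\ell(\underline\thet))\,\kappa(\underline\thet)\,\underline\thet\,|\nabla G|^2\ge\omega\underline\thet\ge\partial_t\underline\thet .
\]
It is therefore a subsolution of \eqref{heat}, and it lies below the initial and boundary values. Test the difference by $u:=(\underline\thet-\thet)_+$. Since $\vv$ is bounded and $\kappa$ is locally Lipschitz, we get $\ddt\|u\|_2^2\le C\|u\|_2^2$. Hence $u=0$.

Finally, test \eqref{gal} by $\vv$. The convective term vanishes, because it is the integral of $\vv\cdot\nabla$ applied to a function of $|\vv|^2$. Test \eqref{heat} by $1-\mu(\thet,x)\in L^2(0,T;W^{1,2}_0(\Omega))$. The sum of the two identities is \eqref{free} with equality, for every admissible weight.

\subsection{Uniform estimates}
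The proofs of Lemmas~\ref{key} and~\ref{coer} use only \eqref{min} and \eqref{free}. Hence \eqref{apriori} holds for the approximations. They exist on $[0,T]$, and, uniformly in $n$ and $k$,
\begin{equation}\label{E1}
\sup_t\big(\|\vv\|_2+\|\thet\|_1\big)+\int_Q|\nabla\vv|^p+|\S|^{p'}+K(\thet)\le C .
\end{equation}
Now take the weight $\mu=(\tb/\thet)^a$ with $a\in(0,1)$, as in \cite{ABK26}. We have $|H_\mu|\le C(1+\thet)$ and $|\mathbf R_\mu|\le C\thet^{1-a}$. By the Young inequality and \eqref{kgrowth},
\[
-\nabla K(\thet)\cdot\nabla\mu\ge C^{-1}\kappa(\thet)\thet^{-1-a}|\nabla\thet|^2-CK(\thet).
\]
As in \cite{ABL}, for every $\eta>0$,
\[
\iO\thet^{1-a}|\vv|\le\|\vv\|_2\,\|\thet^{(1-a)/2}\|_4^2\le\eta\|\nabla\thet^{(1-a)/2}\|_2^2+C(\eta).
\]
Thus \eqref{free} and \eqref{E1} imply
\begin{equation}\label{E2}
\int_Q\kappa(\thet)\thet^{-1-a}|\nabla\thet|^2\le C(a)\qquad\text{for all }a>0 .
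\end{equation}
Since $\ell$ is bounded on the range of $\thet$, the function $(\kappa(\thet)\thet^{1-a})^{1/2}$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$. So $\kappa(\thet)\thet^{1-a}$ is bounded in $L^1(0,T;L^3(\Omega))$. Interpolating with \eqref{E1} and taking $a$ small, we find
\begin{equation}\label{E3}
\int_Q\kappa(\thet)\thet^{5/3-a}+\int_0^T\|\thet\|_{9/4}^{11/10}\le C .
\end{equation}
As $\kappa$ grows at most polynomially, $\kappa(\thet)\thet^{1+a}$ is then bounded in $L^s(Q)$ for some $s>1$. We write
\[
|\nabla K(\thet)|=\big(\kappa(\thet)\thet^{-1-a}|\nabla\thet|^2\big)^{1/2}\big(\kappa(\thet)\thet^{1+a}\big)^{1/2}
\]
and conclude that $K(\thet)$ and $\thet$ are bounded in $L^r(0,T;W^{1,r}(\Omega))$ for some $r>1$. The equations now bound $\partial_t\vv$ in $L^{p'}(0,T;V^*)$ and $\partial_t\thet$ in $L^1(0,T;(W^{3,2}_0(\Omega))^*)$.

\subsection{Limits as $n\to\infty$ and $k\to\infty$}
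We first let $n\to\infty$ and then $k\to\infty$. All the above bounds persist after the first limit. In either limit, denote the sequence by $(\vv^j,\thet^j)$ and put $\S^j:=\S^*(\thet^j,\D\vv^j)$. By the Aubin--Lions--Simon lemma \cite{Si} and interpolation, a subsequence satisfies
\begin{align*}
&\vv^j\rightharpoonup\vv\ \text{ in }L^p(0,T;W^{1,p}_{0,\diver}),&&\vv^j\to\vv\ \text{ in }\mathcal C_{\rm weak}([0,T];L^2_{0,\diver})\text{ and in }L^q(Q),\ q<5p/3,\\
&\S^j\rightharpoonup\S\ \text{ in }L^{p'}(Q),&&\thet^j\to\thet\ \text{ in }L^1(0,T;L^2(\Omega))\text{ and a.e.},
\end{align*}
and $K(\thet^j)\rightharpoonup K(\thet)$ in $L^r(0,T;W^{1,r}(\Omega))$. Since $5p/3>2$, we can pass to the limit in the momentum equation. Moreover, $\S^*(\thet^j,\mathbf B)\to\S^*(\thet,\mathbf B)$ strongly in $L^{p'}(Q)$ for every symmetric $\mathbf B\in L^p(Q)$. We next show that $\S=\S^*(\thet,\D\vv)$.

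When $n\to\infty$, the convective term is bounded. Hence
\[
\partial_t\vv\in L^{p'}(0,T;(W^{1,p}_{0,\diver})^*)+L^1(0,T;L^2_{0,\diver}),
\]
and the limit satisfies the kinetic energy equality. Since $\thet^j\vv^j\rightharpoonup\thet\vv$ in $L^1(Q)$, comparison with the energy equality for $\vv^j$ gives $\limsup\int_Q\S^j:\D\vv^j\le\int_Q\S:\D\vv$. Minty's argument identifies $\S$.

When $k\to\infty$, we use the Lipschitz truncation of \cite{DRW} in the solenoidal form of \cite[Section 2]{BDS}. It gives the following statement. Let $Q_0$ be a cylinder compactly contained in $Q$, and let $1<\sigma<\min\{p,p'\}$. Let $\uu^j$ be solenoidal and bounded in $L^\infty(L^2)$, with $\uu^j\rightharpoonup0$ in $L^p(W^{1,p})$ and $\uu^j\to0$ in $L^\sigma(Q_0)$. Suppose that $\partial_t\uu^j=\diver(\mathbf G_1^j+\mathbf G_2^j)$ against solenoidal test functions, where $\mathbf G_1^j\rightharpoonup0$ in $L^{p'}(Q_0)$ and $\mathbf G_2^j\to0$ in $L^\sigma(Q_0)$. Then there are a cut-off function $\chi\ge0$, equal to $1$ on $\frac18Q_0$, and sets $O_{j,i}$ such that, for each $\mathbf B\in L^{p'}(Q_0)$ and all large $i$,
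\[
\limsup_{j\to\infty}|O_{j,i}|\le C2^{-i},\qquad\limsup_{j\to\infty}\Big|\int_{Q_0\setminus O_{j,i}}\chi\,(\mathbf G_1^j+\mathbf B):\nabla\uu^j\Big|\le C2^{-i/p}.
\]
We apply this with $\uu^j=\vv^j-\vv$, $\mathbf G_1^j=\S^j-\S$ and $\mathbf B=\S-\S^*(\thet,\D\vv)$. The tensor $\mathbf G_2^j$ consists of the difference of the convective terms and of $\nabla\Delta^{-1}((\thet^j-\thet)\nabla G)$, with the Dirichlet Laplacian of a ball. Both tend to zero in $L^\sigma(Q_0)$ for $\sigma$ close to $1$. It follows that the nonnegative functions
\[
(\S^j-\S^*(\thet^j,\D\vv)):(\D\vv^j-\D\vv)
\]
tend to zero in measure. By Egorov's theorem, a subsequence converges uniformly on sets $Q'$ with $|Q\setminus Q'|$ arbitrarily small. Then $\int_{Q'}\S^j:\D\vv^j\to\int_{Q'}\S:\D\vv$, and Minty's argument on $Q'$ identifies $\S$.

It remains to pass to the limit in (ii)--(iv) of Definition~\ref{def}. Condition (iii) is preserved by convergence almost everywhere. By monotonicity,
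\[
\S^j:\D\vv^j\ge\S^j:\D\vv+\S^*(\thet^j,\D\vv):(\D\vv^j-\D\vv).
\]
Hence $\liminf\int_Q\varphi^j\,\S^j:\D\vv^j\ge\int_Q\varphi\,\S:\D\vv$ whenever the functions $\varphi^j\ge0$ are uniformly bounded and converge to $\varphi$ almost everywhere. This proves (ii), and it also handles the viscous term in \eqref{free}. For the thermal term we write
\[
-\nabla K(\thet^j)\cdot\nabla\mu=\bigg|\Big(\frac{|\partial_\thet\mu(\thet^j,x)|}{\kappa(\thet^j)}\Big)^{1/2}\nabla K(\thet^j)\bigg|^2-\nabla K(\thet^j)\cdot\nabla_x\mu(\thet^j,x).
\]
The coefficients of $\nabla K(\thet^j)$ are bounded and converge almost everywhere. So the integral of the first term is lower semicontinuous, and the integral of the second converges. Finally, $H_\mu$ and $\mathbf R_\mu$ are Lipschitz in $\thet$ on the relevant range. Thus $H_\mu(\thet^j,x)$ and $\mathbf R_\mu(\thet^j,x)$ converge in $L^1(0,T;L^2(\Omega))$, while $\vv^j$ converges weakly$^*$ in $L^\infty(0,T;L^2(\Omega))$ and strongly in $L^2(Q)$. The initial values converge as well. This gives (iv) and completes the proof of Theorem~\ref{T1}. \qed

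\end{document}
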